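\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\AH}{\operatorname{AH}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title[Ramification groups and maximal nilpotency class]{Ramification groups in characteristic $p$ for $p$-groups with an abelian maximal subgroup and for large $p$-groups of maximal nilpotency class}
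\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S15, 12F10, 20D15}

\begin{abstract}
Imai calculated the upper ramification jumps, over a local field of characteristic $p$, for one family of Galois groups of maximal nilpotency class and of order at most $p^{p+1}$. We extend this formula to every finite $p$-group with an abelian subgroup of index $p$. For an algebraically closed residue field, we determine exactly which ramification filtrations occur for these groups. We then show that all groups of maximal class of a given order $\geq p^{8p-10}$ admit the same sequences of jumps, and we describe these sequences by three elementary conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and $K$ a complete discrete valuation field of characteristic $p$. There are two basic problems about the upper ramification groups of the totally ramified $G$-extensions of $K$. The first is to read them off from a defining equation. The second is to decide which filtrations of $G$ occur. We assume throughout that the residue field $k$ is algebraically closed. Our formulas and necessary conditions also apply when $k$ is only perfect, because passing to the completed maximal unramified extension changes neither the group nor its filtration.

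For abelian $G$, the first problem is solved by Artin--Schreier--Witt theory \cite{KS,Br}. Imai \cite{Im1} solved it for the groups $G(n,\F_p)=(\F_p[T]/T^n)\rtimes\Z/p$ with $2\leq n\leq p$, which have maximal nilpotency class. The jumps which do not come from the abelian subextension are
\begin{equation}\label{imai}
r_j=\max\left(\max_{1\leq i\leq j}\Bigl(d_i+\frac{j-i}{p}\,m\Bigr),\ \frac{d_1+(j+p-2)m}{p}\right)\qquad(2\leq j\leq n).
\end{equation}
Here $m$ is the jump of a subextension of degree $p$, and the $d_i$ are pole orders of differential forms on $K$ built from the defining equation.

We improve this theorem in three respects. First, Theorem \ref{main}(a) gives a closed formula for all the ramification groups whenever $G$ has an abelian subgroup $V$ of index $p$. The order, class and exponent of $G$ are arbitrary, and $G$ need not split over $V$. If such a group has maximal class, the formula takes exactly the form (\ref{imai}), with no bound on $n$ (Corollary \ref{cor}). Second, Theorem \ref{main}(b) solves the second problem for the same groups, which include all groups of order $p^4$. Third, Theorem \ref{maxclass} solves the second problem for \emph{every} group of maximal class of order at least $p^{8p-10}$, with or without an abelian maximal subgroup. The answer depends only on the order of the group. This fails for the order $p^{p+1}$ when $p$ is odd, so the exponent $8p-10$ is optimal up to a constant factor. We do not treat the groups of maximal class which have smaller order and no abelian maximal subgroup. There are finitely many of them for each odd $p$, and none for $p=2$.

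On the first problem, the closest work besides \cite{Im1} is that of Abrashkin \cite{Ab1,Ab2} and a later paper of Imai \cite{Im2}. Abrashkin gives generators of the ramification groups in nilpotency class less than $p$, and expresses them through the connection on an \'etale $\varphi$-module. The paper \cite{Im2} treats the unitriangular groups $UT_n(\F_p)$ with $n\leq p+2$. In both cases the class is bounded in terms of $p$. On the second problem, Elder \cite{El} classified the jumps for the non-abelian groups of order $p^3$. Our polynomial $\omega$ generalizes the forms of \cite{Im1}, and it is a connection form of the kind used in \cite{Ab2}. The idea of estimating an Artin--Schreier generator over the fixed field of $V$ together with its derivative also comes from \cite{Im1}.

In Section \ref{sa}, we recall the abelian theory, prove an estimate for commutators, and construct the defining equation.

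In Section \ref{sb}, we study a system of Frobenius-linear relations in $V\otimes W(k)$, and we find the filtrations of $V$ which its solutions generate. This section is purely algebraic.

In Section \ref{sc}, we prove Theorem \ref{main}. The coefficients of $\omega$ run over all solutions of that system. The essential point is that they generate the ramification filtration.

In Section \ref{sd}, we prove Theorem \ref{maxclass}. A large group of maximal class has a maximal subgroup which is nearly abelian, and we show that its commutators lie too deep to affect the jumps.

\section{Preliminaries}\label{sa}

Let $\tilde K$ be the maximal Galois $p$-extension of $K$. For a finite subextension $E$, put $\Gamma_E=\Gal(\tilde K/E)$ and $A_E=\Gamma_E^{\rm ab}$. Write $\Gamma=\Gamma_K$. Upper indices on Galois groups refer to the upper numbering, so that $\Gamma_E^u\cap\Gamma_{E'}=\Gamma_{E'}^{\psi_{E'/E}(u)}$ by \cite[IV]{Se2}.

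Let $W=W(k)$, and let $F$ be the Frobenius on Witt vectors. Tensor products are over $\Z_p$, and $X_W=X\otimes W$. If $X$ is a finite abelian $p$-group and $w\in X_W$, we let $\spn{w}$ be the smallest subgroup $X'$ with $w\in X'_W$, and we say that $w$ \emph{spans} $\spn w$. The formation of $\spn w$ commutes with homomorphisms, and $\spn{Fw}=\spn w$.

\begin{lemm}\label{lang}
Let $P,Q:X\to X'$ be homomorphisms of finite abelian $p$-groups. If $Q$ is surjective, so is $Q-PF:X_W\to X'_W$.
\end{lemm}

\begin{proof}
We may reduce modulo $p$ and restrict to a complement of $\ker Q$. The map is then an \'etale homomorphism between vector groups of the same dimension.
\end{proof}

Let $E=k((y^{-1}))$. We use the same letter for a power of a uniformizer and its Teichm\"uller representative. Let $\mathcal O$ be the $p$-adic completion of $W((y^{-1}))$, and let $\mathcal M=\prod y^\gamma\mathcal O$, where $\gamma$ runs over $\Z[1/p]\cap[0,1)$. We write elements of $\mathcal M$ as series $f=\sum_{\gamma\in\Z[1/p]}f_\gamma y^\gamma$. The ring $W(E^{\rm perf})$ is the $p$-adically completed direct sum of the $y^\gamma\mathcal O$, and $\mathcal M$ is a module over it. Its subring $W(E)=\sum_{n\ge0}p^nF^{-n}\mathcal O$ is defined by the conditions $\gamma f_\gamma\in W$. Hence
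\[
D:W(E)\to\mathcal M,\qquad Df=\sum\gamma f_\gamma y^\gamma
\]
is a derivation, and $DF=pFD$. This is the description of the de Rham--Witt differential in \cite{Il}. The map $\mathcal M\to E$ which keeps the integer exponents and reduces modulo $p$ is $W(E)$-linear, and it turns $D$ into $y\,d/dy$.

For $c\in X\otimes W(E^{\rm perf})$ and a positive integer $i$ prime to $p$, put $C_i(c)=\sum_{n\in\Z}F^{-n}c_{ip^n}$. The homomorphism $\Gamma_E\to X$ \emph{attached to} $c$ is $g\mapsto gY-Y$, where $FY-Y=c$.

\begin{prop}\label{asw}
\begin{enumerate}[(a)]
\item Let $X$ be finite and $u>0$. The homomorphism attached to $c$ maps $\Gamma_E^u$ onto $\sum_{p^ni\geq u}p^n\spn{C_i(c)}$, where $n\geq0$.
\item Let $X$ be finitely generated over $\Z_p$. If $c\in X\otimes W(E)$ and $Dc=\Omega-pF\Omega$ with $\Omega\in X\otimes\mathcal M$, then
\[
iC_i(c)=\Omega_i+i\sum_{n\geq1}F^{-n}c_{ip^n}.
\]
\end{enumerate}
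\end{prop}

\begin{proof}
(a) We have $c\equiv\sum C_i(c)y^i$ modulo the image of $F-1$. Composing with characters, we may assume that $X$ is cyclic. The claim is then the conductor formula of Artin--Schreier--Witt theory \cite{KS,Br}: the last jump is the largest $p^ni$ with $p^nC_i(c)\neq0$.

(b) For $n\geq0$ we have $iF^nc_{i/p^n}=p^nF^n\Omega_{i/p^n}-p^{n+1}F^{n+1}\Omega_{i/p^{n+1}}$. Sum over $n$.
\end{proof}

We use Serre's class field theory \cite{Se1} in the following form. The higher unit groups $U_E^\ell$ are connected proalgebraic groups, and the functor $\pi_1$ is exact on such groups. There is an isomorphism $\pi_1(U_E^1)\simeq A_E$, compatible with automorphisms and norms, which identifies $\pi_1(U_E^{\lceil u\rceil})$ with $A_E^u$ for $u>0$. In particular $pA_E^u\subset A_E^{pu}$.

The next lemma is needed only in Section \ref{sd}. Its proof is the trace argument of Tate \cite{Ta}. Related estimates for central extensions appear in \cite{Sh}.

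\begin{lemm}\label{comm}
Let $\rho$ be a continuous homomorphism from $\Gamma_E$ to a finite group, and let $u>0$. Then
\[
\rho\bigl(\Gamma_E^{3u}\cap[\Gamma_E,\Gamma_E]\bigr)\subset[\rho(\Gamma_E^u),\rho(\Gamma_E)].
\]
\end{lemm}

\begin{proof}
Define $M$ by $\Gamma_M=\rho^{-1}\rho(\Gamma_E^u)$. Let $q=[M:E]$, and let $\delta+q-1$ be the valuation of the different of $M/E$. For $u'\geq u$ we have $\psi_{M/E}(u')=qu'-\delta$. Hence $\delta<qu$ and $\psi_{M/E}(3u)>2\delta$. There is $\beta\in M$ of trace $1$ with $v_M(\beta)\geq-\delta$. With $g$ running over $\Gal(M/E)$, every $f\in M$ satisfies
\[
f=\beta\operatorname{Tr}f+\sum_g(1-g^{-1})(f\cdot g\beta).
\]
Let $a>2\delta$ be an integer. Then $h_g(1+f)=1+f\cdot g\beta$ defines a homomorphism $U_M^a\to U_M^{a-\delta}/U_M^{a+1}$. By the identity above, the natural map between these groups equals $h_1N+\sum(1-g^{-1})h_g$, where $N=\sum g$.

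Apply $\pi_1$, and put $I=\sum(1-g)A_M$. An element of $A_M^a$ killed by $N$ lies in $I+A_M^{a+1}$. Since $I$ is closed and killed by $N$, iteration shows that it lies in $I$. Now let $\gamma\in\Gamma_E^{3u}\cap[\Gamma_E,\Gamma_E]$. Its class lies in $A_M^a$ for some $a>2\delta$. The image of this class under $N$ is the transfer of $\gamma$, which is trivial. Hence $\gamma\in[\Gamma_M,\Gamma_E]$.
\end{proof}

From now until the end of Section \ref{sc}, we fix a finite $p$-group $G$, an abelian subgroup $V$ of index $p$, an element $\sigma\in G-V$, and an integer $m\geq1$ prime to $p$. We write $V$ additively and put
\[
z=\sigma^p\in V,\qquad\psi(u)=\max(u,\ pu-(p-1)m).
\]
The ring $\Lambda=\Z_p[T]/((1+T)^p-1)$ acts on $V$ by $(1+T)v=\sigma v\sigma^{-1}$. Let $\AH(t)=\exp(\sum_{n\geq0} t^{p^n}/p^n)=\sum\epsilon_it^i$ be the Artin--Hasse series, so that $\epsilon_i=1/i!$ for $i<p$. Define $\pi\in T\Lambda$ by $\AH(\pi)=1+T$. Then
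\begin{equation}\label{pi}
\pi\equiv T\bmod T^2,\qquad\pi^p\equiv-p\pi\bmod p\pi^2,\qquad\pi V=[G,G],\qquad\pi z=0.
\end{equation}

Let $x^{-1}$ be a uniformizer of $K$. Take $\balpha\in W(\tilde K)$ with $F\balpha-\balpha=x^m$, and put $\chi(g)=g\balpha-\balpha\in\Z_p$ for $g\in\Gamma$. Let $\alpha$ be the first component of $\balpha$, and let $L=K(\alpha)$. Then $L=k((y^{-1}))$ with $y^m=\alpha$, and $\psi_{L/K}=\psi$. Put $\theta=\AH(\pi x^m)$. This is Dwork's splitting function, in the form used in \cite{LW}. We call a polynomial $b=\sum b_ex^e\in V_W[x]$ \emph{reduced} if $b_e=0$ whenever $p\mid e$.

\begin{lemm}\label{eqn}
\begin{enumerate}[(a)]
\item There is a unit $\Theta\in\Lambda\otimes W(L)$ with $F\Theta=\theta\Theta$ and $g\Theta=(1+T)^{\chi(g)}\Theta$ which has the following property. Write $\Theta^{-1}=1+\sum U_\gamma y^\gamma$. For every $\gamma$ there is $j\geq1$ with $\gamma\leq jm$ and $U_\gamma\in\pi^j\Lambda_W$. If $\gamma\notin\Z$, we can take $j\geq p$.
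\item Let $b$ be reduced. The equation
\begin{equation}\label{def}
FY=\theta Y+b
\end{equation}
has solutions $Y\in V\otimes W(\tilde K)$. For each of them, $v(g)=\Theta^{-1}(gY-Y)$ lies in $V$, and $\rho(g)=v(g)\sigma^{\chi(g)}$ defines a homomorphism $\Gamma\to G$. Every continuous homomorphism with $\rho(g)\in V\sigma^{\chi(g)}$ for all $g$ arises in this way.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) For $f\in W(\tilde K)$, the series $\exp(\sum F^n(f)t^{p^n}/p^n)$ has coefficients in $W(\tilde K)$ by Dwork's lemma. Let $\mathcal E(f)$ be its value at $t=\pi$. The map $\mathcal E$ turns sums into products and commutes with $F$ and $\Gamma$. Moreover $\mathcal E(x^m)=\theta$, and $\mathcal E(a)=(1+T)^a$ for $a\in\Z_p$. Thus $\Theta=\mathcal E(\balpha)$ satisfies both equations, and it is fixed by $\Gamma_L$.

The vector $\beta=y^{-m}\balpha$ satisfies $F\beta-y^{-(p-1)m}\beta=(x/y^p)^m$, so its components are integral. Hence the coefficient of $t^j$ in the series for $\mathcal E(-\balpha)$ is $y^{jm}$ times a vector with integral components. Therefore $\Theta^{-1}$ has no exponent above $jm$ modulo $\pi^{j+1}$. Finally, $\Theta^{-1}-1\in\pi\Lambda\otimes W(L)$, so $U_\gamma\in p\pi\Lambda_W=\pi^p\Lambda_W$ for $\gamma\notin\Z$.

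(b) Substituting $Y=\Theta Y'$ gives $FY'-Y'=(F\Theta)^{-1}b$. So the solutions form a coset of $\Theta V$, the map $v$ is a cocycle, and changing $Y$ changes $v$ by an arbitrary coboundary. The homomorphisms in question correspond to the cocycles $\Gamma\to V$. It remains to see that $b\mapsto[v]\in H^1(\Gamma,V)$ is surjective. This map is additive and functorial in the $\Lambda$-module $V$. Its source is exact in $V$ and its target is half exact. We are thus reduced to $V=\F_p$, which is Artin--Schreier theory.
\end{proof}

\section{Filtrations}\label{sb}

A \emph{filtration} of $V$ is a sequence of $\Lambda$-submodules $V=V^1\supset V^2\supset\cdots$ which is eventually zero. For an integer $e\geq1$, put $V_e=V^{\psi(e)}$ and $V_e^+=V^{\psi(e)+1}$. For $e\leq0$, put $V_e=V_e^+=0$. The numbers $\psi(e)$ with $e\ge1$ are $1,\dots,m$ and the larger integers congruent to $m$ modulo $p$. For an integer $\ell\geq1$, put
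\[
\ell^\sharp=p\psi^{-1}(\ell)=\min(p\ell,\ \ell+(p-1)m),\qquad
B^\ell=\sum_{i=0}^{p-1}\pi^iV_{\ell^\sharp-im},\qquad B^\ell_+=\sum_{i=0}^{p-1}\pi^iV^+_{\ell^\sharp-im}.
\]
We consider the following conditions, for all $\ell\geq1$.
\begin{enumerate}
\item[(A1)] We have $\pi V^\ell\subset V^{\ell+m}$. The induced map $V^\ell/V^{\ell+1}\to V^{\ell+m}/V^{\ell+m+1}$ is surjective if $p\nmid\ell$, and zero if $p\mid\ell$.
\item[(A2)] We have $pV^\ell\subset B^\ell$ and $z\in B^m$.
\end{enumerate}

\begin{lemm}\label{basic}
Assume \textup{(A1)}.
\begin{enumerate}[(a)]
\item If $V_e=X_e+V_e^+$ for subgroups $X_e$, then $V^\ell$ is the sum of the $\pi^jX_e$ with $0\leq j<p$ and $\psi(e)+jm\geq\ell$.
\item We have $B^{\ell+1}\subset B^\ell_+\subset B^\ell\subset V^{p\ell}$.
\item For $i\geq p$, we have $\pi^iV_{pe-im}\subset pV_e^+$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) If $\ell$ is not of the form $\psi(e)$, then $V^\ell=\pi V^{\ell-m}+V^{\ell+1}$. At most $p-1$ subtractions of $m$ lead from $\ell$ to some $\psi(e)$. Use descending induction on $\ell$.

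(b) If $\ell^\sharp>im$, the $i$-th summand of $B^{\ell+1}$ lies in that of $B^\ell_+$. Otherwise, let $h<i$ be maximal with $\ell^\sharp>hm$. Then $\pi^iV\subset\pi^hV^{m+1}\subset\pi^hV^+_{\ell^\sharp-hm}$. The last inclusion of (b) follows from $\psi(\ell^\sharp-im)+im\geq p\ell$.

(c) We may assume $pe>im$, so that $e>m$. Then $\pi^{i-p}V_{pe-im}\subset V^{p(e-m)}$, and $\pi$ maps the latter into $V^{p(e-m)+m+1}=V_e^+$. Now use $\pi^p\Lambda=p\pi\Lambda$.
\end{proof}

Every integer $f\geq1$ is uniquely of the form $pf^*-im$ with $0\leq i<p$. The map $f\mapsto f^*$ permutes $\{1,\dots,m\}$, fixes $m$, and satisfies $f^*<f$ for $f>m$.

Assume (A1) and (A2). Define $\F_p$-vector spaces $H_e=V_e/V_e^+$ and $S_e=B^{\psi(e)}/B_+^{\psi(e)}$, except that for $e=m$ we add a direct summand $\F_p\sigma$ to both. By Lemma \ref{basic}(b), we have linear maps
\[
Q:H_f\to S_{f^*},\quad v\mapsto\pi^iv/i!\quad(f=pf^*-im),\qquad\qquad P:H_e\to S_e,\quad v\mapsto pv,
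\]
where we put $Q\sigma=\sigma$ and $P\sigma=\sigma+z$. Let $Z_f$ be the quotient of $S_{f^*}$ by the sum of the $QH_g$ with $g^*=f^*$ and $g\neq f$. We obtain a surjection $Q:H_f\to Z_f$ and a map $P:H_{f^*}\to Z_f$.

\begin{defi}\label{adm}
A filtration is \emph{admissible} if it satisfies (A1), (A2) and the following conditions.
\begin{enumerate}
\item[(A3)] The map $P:H_{f^*}\to Z_f$ is surjective for every $f\geq1$.
\item[(A4)] For every cycle $\cC\subset\{1,\dots,m\}$ of $f\mapsto f^*$ and every $\xi\in k^\times$, the cokernel of
\[
Q-\xi P:\bigoplus_{f\in\cC}H_f\otimes k\longrightarrow\bigoplus_{f\in\cC}Z_f\otimes k
\]
has dimension at most $|\cC|$.
\end{enumerate}
\end{defi}

By a \emph{solution} we mean a family of elements $w_e\in V_W$, zero for $e\leq0$ and for large $e$, such that
\begin{equation}\label{R}
\sum_{i\geq0}\epsilon_i\pi^iw_{pe-im}=pFw_e+\delta_{e,m}\,mz\qquad\text{for all }e\geq1.
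\end{equation}
It \emph{generates} a filtration if each $w_e$ lies in $(V_e)_W$ and spans $V_e/V_e^+$, and $(F-1)w_m$ also spans $V_m/V_m^+$.

\begin{prop}\label{alg}
A filtration satisfying \textup{(A1)} is generated by a solution if and only if it is admissible.
\end{prop}

\begin{proof}
\emph{Step 1. The existence of a generating solution implies} (A2).
We prove
\begin{equation}\label{step1}
pV^\ell\subset B^\ell+pV^{\ell+1}
\end{equation}
by induction on $\ell$. For $\ell=\psi(e)$, it follows from (\ref{R}) and Lemma \ref{basic}(c), after applying $F-1$ if $e=m$. Otherwise $g=\ell-m$ is positive and prime to $p$, and $V^\ell=\pi V^g+V^{\ell+1}$.

Suppose $g>m$. Then $p\pi V^g\subset\pi B^g+pV^{\ell+1}$ by induction, and $\pi B^g\subset B^\ell+\pi^pV_g$. Since $\psi(g)>g$, we have $\pi^pV_g=p\pi V_g\subset pV^{\ell+1}$, as required.

Suppose $g\leq m$. Write $g=pe-im$ with $1\leq i<p$ and $e\leq m$. Multiplying (\ref{R}) by $\pi^{p-i}$ gives
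\[
\pi^pw_g/i!-p\pi^{p-i}Fw_e\in(B^\ell)_W.
\]
If $g<m$, then $e<m$ and $e+(p-i)m-\ell=(p-1)(m-e)>0$. So the second term lies in $(pV^{\ell+1})_W$. If $g=m$, then by (\ref{pi}) the whole expression is congruent to $p\pi(1-F)w_m$ modulo $(pV^{\ell+1})_W$. In both cases the spanning hypothesis gives (\ref{step1}).

By Lemma \ref{basic}(b) and descending induction, $pV^\ell\subset B^\ell$. Then (\ref{R}) for $e=m$ gives $z\in B^m$. We assume (A2) from now on.

\smallskip
\emph{Step 2. Passage to the graded spaces.}
Put $H=\bigoplus H_e$ and $S=\bigoplus S_e$. The map $Q:H\to S$ is surjective. Let
\[
\cS=\{w\in H\otimes k\mid Qw=PFw\}.
\]
Call a point of $\cS$ \emph{spanning} if $w_e$ spans $H_e$ for every $e$. We claim that a generating solution exists if and only if a spanning point exists.

Note that $(F-1)w_m$ spans $V_m/V_m^+$ if and only if $w_m+m\sigma$ spans $H_m$. By Lemma \ref{basic}, the terms of (\ref{R}) with $i\geq p$ lie in $(B_+^{\psi(e)})_W$. So a generating solution gives a spanning point when we replace $w_m$ by $w_m+m\sigma$.

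Conversely, the $\sigma$-coordinate of a spanning point lies in $\F_p^\times$, and after scaling it is $m$. Lift the remaining coordinates to $w_e\in(V_e)_W$. Then (\ref{R}) holds modulo $(B_+^{\psi(e)})_W$. The left sides of (\ref{R}) define a homomorphism $\bigoplus V_f^+\to\bigoplus B_+^{\psi(e)}$. It is surjective, since the terms with $i<p$ map onto the $e$-th summand and the other terms involve only indices $f$ with $f^*<e$. By Lemma \ref{lang}, we can correct the $w_e$ by elements of $(V_e^+)_W$ so that (\ref{R}) holds exactly.

\smallskip
\emph{Step 3. The meaning of} (A3) \emph{and} (A4).
At a spanning point, $Qw_f=PFw_{f^*}$ spans $Z_f$. So (A3) is necessary, and we now assume it. Let $(I_f)_{f\ge1}$ be the largest family of subspaces of the duals $Z_f^\vee$ such that $I_f\circ P\subset I_{f^*}\circ Q$ for all $f$. Define $\mu:I_f\to I_{f^*}$ by $\lambda P=\mu(\lambda)Q$. This map is injective by (A3), and hence bijective for $f\leq m$. For $w\in\cS$, the $\F_p$-linear maps $\phi_f:I_f\to k$, $\lambda\mapsto\lambda(Qw_f)$, satisfy
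\begin{equation}\label{phi}
\phi_f=F\circ\phi_{f^*}\circ\mu.
\end{equation}
They are injective if $w$ is spanning.

We claim that (A4) holds for a cycle $\cC$ if and only if there are injective linear maps $\phi_f:I_f\to k$ $(f\in\cC)$ satisfying (\ref{phi}). Put $c=|\cC|$ and fix $f_0\in\cC$. A linear form $(\lambda_f)$ kills the image of $Q-\xi P$ if and only if $\lambda_{f^*}Q=\xi\lambda_fP$ for all $f\in\cC$. In that case $\spn{\lambda_f}P=\spn{\lambda_{f^*}}Q$, so $\lambda_f\in I_f\otimes k$. Thus the dual of the cokernel is isomorphic to the kernel of $1-\xi^c\mu^c$ on $I_{f_0}\otimes k$. So (A4) says that $\mu^c$ has at most $c$ invariant factors on $I_{f_0}$.

On the other hand, a family $(\phi_f)_{f\in\cC}$ amounts to one map $\phi:I_{f_0}\to k$ with $\phi\mu^c=F^{-c}\phi$. If $\mu^{cs}=1$, such a map takes values in $\F_{p^{cs}}$. By the normal basis theorem, this field is free of rank $c$ over $\F_p[t]/(t^s-1)$, with $t$ acting as $F^{-c}$. A module over this ring embeds in a free module of rank $c$ if and only if it has at most $c$ invariant factors. This proves the claim, and shows that (A4) is necessary.

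\smallskip
\emph{Step 4. Construction of a spanning point.}
Assume (A3) and (A4), and choose injective maps $\phi_f$ $(f\leq m)$ satisfying (\ref{phi}). Regard $\bigoplus_{f\leq m}I_f$ as a subspace of $S^\vee$. Let $S^0\subset S$ be its annihilator, and let $H^0=Q^{-1}(S^0)$. Then $QH^0=S^0\supset PH^0$. Choose $w\in H\otimes k$ inducing the given $\phi_f$. By (\ref{phi}), we have $Qw-PFw\in S^0\otimes k$. By Lemma \ref{lang}, we can change $w$ by an element of $H^0\otimes k$ so that $w\in\cS$. By (\ref{phi}) and induction, the maps $\phi_f$ induced by $w$ are then injective for all $f\geq1$.

The algebraic group $\cS$ is smooth, with tangent space $(\ker Q)\otimes k$. Let $\cS^\circ$ be its identity component. A form in $H_f^\vee$ which vanishes on $\cS^\circ$ kills $\ker Q$, so it equals $\lambda Q$ for some $\lambda\in Z_f^\vee$. Since $Q=PF$ on $\cS$, the form $\lambda P\in H_{f^*}^\vee$ also vanishes on $\cS^\circ$. By the maximality of $(I_f)$, all these $\lambda$ lie in $I_f$. Since $\phi_f$ is injective, no nonzero form in $H_f^\vee$ vanishes identically on $w+\cS^\circ$. This variety is irreducible and the number of forms is finite. Hence its general point is spanning.
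\end{proof}

\section{Calculation of the Ramification Groups}\label{sc}

Let $M/K$ be a Galois extension with group $G$. We say that it is \emph{adapted} to $(V,\sigma,m)$ if $M^V/K$ has jump $m$ and $\sigma\in G^m$. Given $V$, every $G$-extension is adapted for some $m$ and $\sigma$. Let $V^\ell$ be the upper ramification groups of $M/M^V$. They determine those of $M/K$:
\[
G^u=\sigma^{\Z}\,V^{\lceil u\rceil}\quad(0<u\leq m),\qquad G^u=V^{\lceil\psi(u)\rceil}\quad(u>m).
\]
We can choose $x$ so that $M^V=L$ and $\sigma\alpha=\alpha+1$. By Lemma \ref{eqn}, the extension is then defined by (\ref{def}) for some reduced $b$. Put
\[
\partial=x\frac{d}{dx},\qquad\eta=\sum_{n\geq1}p^nF^n\Bigl(\frac{\partial\theta}{\theta}\Bigr)=m\sum_{n\geq1,\ h\geq0}p^n\pi^{p^h}x^{p^{n+h}m}.
\]
Since $p$ and $\pi$ are nilpotent on $V$, there is a unique polynomial $\omega=\sum_{e\geq1}w_ex^e\in V_W[x]$ with
\begin{equation}\label{omega}
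\theta\omega-pF\omega=\partial b+\eta b+mzx^{pm}.
\end{equation}
The operator $\partial+\eta$ is bijective on reduced polynomials. Comparing the coefficients of $x^{pe}$, we see that $b\mapsto(w_e)$ is a bijection from the reduced polynomials to the solutions of (\ref{R}).

\begin{theo}\label{main}
Let $G$ be a finite $p$-group, $V$ an abelian subgroup of index $p$, $\sigma\in G-V$, and $m\geq1$ an integer prime to $p$.
\begin{enumerate}[(a)]
\item Let $M/K$ be an adapted $G$-extension defined by \textup{(\ref{def})} with $b$ reduced, and define $w_e$ by \textup{(\ref{omega})}. Then for every integer $\ell\geq1$,
\begin{equation}\label{formula}
V^\ell=\sum_{\substack{0\leq j<p,\ e\geq1\\ \psi(e)+jm\geq\ell}}\pi^j\spn{w_e}.
\end{equation}
\item A filtration of $V$ comes from an adapted $G$-extension of $K$ if and only if it is admissible in the sense of Definition \ref{adm}.
\end{enumerate}
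\end{theo}

We first prove two lemmas. In both, $b$ is any reduced polynomial, and $\rho:\Gamma\to G$ is a homomorphism obtained from it by Lemma \ref{eqn}(b).

\begin{lemm}\label{ab}
For $u>0$, the image of $\Gamma^u$ in $G^{\rm ab}=G/\pi V$ is $\sum_{e\geq u}\spn{w_e+\delta_{e,m}m\sigma}$.
\end{lemm}

\begin{proof}
The homomorphism $\Gamma\to G^{\rm ab}$ is attached to $b'=b+\sigma x^m$. In $G^{\rm ab}$ we have $z=p\sigma$, so (\ref{omega}) gives $\omega+m\sigma x^m=\sum_{n\geq0}p^nF^n\partial b'$. Apply Proposition \ref{asw}(a).
\end{proof}

Give the subgroup $p^n\pi^j\spn{w_e}$ the \emph{weight} $p^n(\psi(e)+jm)$, for $n,j\geq0$ and $e\geq1$. Let $\cV^\ell$ be the sum of those of weight at least $\ell$. Let $\cD^\ell$ be the same sum without the term for which $n=j=0$ and $\psi(e)=\ell$, if there is one. These are $\Lambda$-modules, they vanish for large $\ell$, and
\[
\cV^{\ell+1}\subset\cD^\ell\subset\cV^\ell,\qquad\pi\cV^\ell\subset\cD^{\ell+m},\qquad p\cV^\ell\subset\cD^{p\ell}.
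\]

\begin{lemm}\label{est}
The restriction $\rho:\Gamma_L\to V$ is attached to an element $c'\in V\otimes W(L^{\rm perf})$ with the following properties.
\begin{enumerate}[(a)]
\item We have $C_i(c')\in(\cV^i)_W$ for every $i\geq1$ prime to $p$.
\item If $i=\psi(e)$ with $e>m$, then $C_i(c')$ is congruent to a unit multiple of $w_e$ modulo $(\cD^i)_W$.
\end{enumerate}
\end{lemm}

\begin{proof}
On $\Gamma_L$ we have $\rho=v+z\chi/p$. So we can take $c'=c+zh$, where
\[
c=(F\Theta)^{-1}b,\qquad h=(F-1)\frac{\balpha-y^m}{p}=\frac{x^m-y^{pm}+y^m}{p}.
\]
Put $\kappa=x^{-1}Dx\in\mathcal M$. Then $F\kappa=\kappa$. From $F\Theta=\theta\Theta$ and $DF=pFD$, we get $(F\Theta)^{-1}D(F\Theta)=-\eta\kappa$. Put $\omega'=m\sum_{n\geq1}p^{n-1}x^{p^nm}$. By (\ref{omega}),
\[
Dc=(F\Theta)^{-1}(\partial b+\eta b)\kappa=(1-pF)\bigl(\Theta^{-1}(\omega-z\omega')\kappa\bigr).
\]
We also have $D(x^m)=(1-pF)(D(x^m)+p\omega'\kappa)$. The series $x^m$ in $y$ has no exponent above $pm$, and $pC_i(h)=C_i(x^m)$. So Proposition \ref{asw}(b) gives $iC_i(h)=(\omega'\kappa)_i$ for $i>pm$. For $i<pm$, relation (\ref{R}) with $e=m$ gives $z\in\cV^{pm}\subset\cV^{i+1}$. Applying Proposition \ref{asw}(b) to $c$, we obtain in both cases
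\begin{equation}\label{key}
iC_i(c')\equiv(\Theta^{-1}\omega\kappa)_i+i\sum_{n\geq1}F^{-n}c_{ip^n}\mod(\cV^{i+1})_W.
\end{equation}

We begin with the sum over $n$. For $p\nmid e$, the coefficient of $x^e$ in (\ref{omega}) gives
\[
eb_e=\sum_{j\geq0}\epsilon_j\pi^jw_{e-jm}-m\sum_{n\geq1,\ a\geq0}p^n\pi^{p^a}b_{e-p^{n+a}m}.
\]
By induction, $b_e\in(\cV^e)_W$, and $b_e\in(\cD^e)_W$ if $e>m$. By Lemma \ref{eqn}(a), each $c_{ip^n}$ with $n\geq1$ lies in the sum of the $\pi^j\Lambda_Wb_e$ with $e+jm\geq i$. Hence it lies in $(\cV^i)_W$, and in $(\cD^i)_W$ if $i>m$.

We turn to the first term of (\ref{key}). The series $x^e\kappa$ has no exponent above $pe$. Its image in $L$ is $x^e\,d\log x/d\log y=-x^{e-m}y^m$, because $d(x^m)=-d\alpha$. This element has a pole of order $e'=pe-(p-1)m$. Hence $(x^e\kappa)_{e'}$ is a unit, and $p$ divides $(x^e\kappa)_a$ for every integer $a>e'$. Note that $e'\leq\psi(e)$, with equality for $e\geq m$. We have
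\[
(\Theta^{-1}\omega\kappa)_i=\sum_e(x^e\kappa)_i\,w_e+\sum_{e,\gamma}(x^e\kappa)_{i-\gamma}\,U_\gamma w_e.
\]
A nonzero term of the first sum has $i\leq pe$. If $i>e'$, it is a multiple of $pw_e$, so it lies in $(\cD^i)_W$. If $i\leq e'$, it lies in $(\cV^{i+1})_W$ unless $i=e'=\psi(e)$. In that case it is a unit multiple of $w_e$.

Consider a nonzero term of the second sum, and choose $j\geq1$ as in Lemma \ref{eqn}(a). Then $i\leq pe+jm$. There are three cases.
\begin{itemize}
\item If $\gamma\in\Z$ and $i-\gamma\leq e'$, the term is a multiple of $\pi^jw_e$, which has weight at least $e'+jm\geq i$.
\item If $\gamma\in\Z$ and $i-\gamma>e'$, it is a multiple of $p\pi^jw_e$, which has weight at least $p(e+jm)\geq i$.
\item If $\gamma\notin\Z$, we take $j\geq p$. The term is a multiple of $p\pi^{j-p+1}w_e$, which has weight at least $pe+p(j-p+1)m\geq pe+jm\geq i$.
\end{itemize}
Thus the second sum lies in $(\cD^i)_W$. Both assertions now follow from (\ref{key}).
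\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) We have $\sigma(y^{-\ell})=y^{-\ell}(1+y^{-m})^{-\ell/m}$. Hence $\sigma-1$ maps $U_L^\ell$ into $U_L^{\ell+m}$, and it induces multiplication by $-\ell/m$ on the graded pieces. By class field theory, $(V^\ell)$ satisfies (A1). In particular $\pi V\subset V^{m+1}$. Since $\sigma\in G^m$, Lemma \ref{ab} gives
\begin{equation}\label{small}
\spn{w_e}\subset V^e\qquad(e\leq m).
\end{equation}

By Proposition \ref{asw}(a) and Lemma \ref{est}(a), we have $V^\ell\subset\cV^\ell$. We prove $\cV^\ell\subset V^\ell+\cV^{\ell+1}$ by induction on $\ell$. Suppose that $p^n\pi^j\spn{w_e}$ has weight $\ell$ and $(n,j)\neq(0,0)$. Then $\psi(e)<\ell$, and we apply $p^n\pi^j$ to the inclusion already known for $\psi(e)$. This gives $\cD^\ell\subset V^\ell+\cV^{\ell+1}$. The remaining term is $\spn{w_e}$ with $\psi(e)=\ell$. If $e\leq m$, we use (\ref{small}). If $e>m$, we use Lemma \ref{est}(b) and $\spn{C_\ell(c')}\subset V^\ell$. This completes the induction. Since $\cV^\ell=0$ for large $\ell$, we conclude that $V^\ell=\cV^\ell$.

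We next show that $(w_e)$ generates this filtration. Let $e>m$. A term of weight $\psi(e)$ other than $\spn{w_e}$ has $n=0$ and $j\geq1$. So it lies in $\pi V^{p(e-m)}\subset V_e^+$, and $w_e$ spans $V_e/V_e^+$. For $e<m$, the same conclusion follows from Lemma \ref{ab}. That lemma also shows that $w_m+m\sigma$ spans the elementary abelian group $G^m/V^{m+1}=(V_m/V_m^+)\oplus\F_p\sigma$. Hence $(F-1)w_m$ and $w_m$ span $V_m/V_m^+$. Now (\ref{formula}) follows from Lemma \ref{basic}(a).

(b) Necessity follows from the proof of (a) and Proposition \ref{alg}. Conversely, let $(V^\ell)$ be admissible. Choose a generating solution $(w_e)$, and let $b$ and $\rho$ correspond to it. By Lemma \ref{basic}(a), the given filtration satisfies (\ref{formula}).

Modulo $\pi V$, the $\spn{w_e}$ with $e>m$ generate $V^{m+1}$. Moreover $w_m+m\sigma$ spans $H_m=\sigma^\Z V^m/V^{m+1}$, and $w_e$ spans $V^e/V^{e+1}$ for $e<m$. By Lemma \ref{ab}, the map $\Gamma\to G^{\rm ab}$ is surjective, and the image of $\Gamma^m$ contains $\sigma$. Hence $\rho$ is surjective. By (A1) for the resulting extension, $\pi V\subset\rho(\Gamma^m)$. So $\sigma\in\rho(\Gamma^m)$, and the extension is adapted. By (a), its filtration is the given one.
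\end{proof}

Let $G$ be any group of order $p^{n+1}$ and nilpotency class $n\geq2$, and let $G_1$ be a maximal subgroup. For $j\geq2$, let $G_j$ be the $j$-th term of the descending central series, so that $G_2=[G,G]$ and $G_j=1$ for $j>n$. The \emph{type} of a $G$-extension is $(m;r_1,\dots,r_n)$, where $m$ is the jump of $G/G_1$ and $r_j$ is the largest $u$ with $G^u\supset G_j$. For $G=G(n,\F_p)$ and $j\geq2$, the numbers $r_j$ are those of \cite{Im1}.

\begin{coro}\label{cor}
In Theorem \ref{main}(a), suppose that $G$ has maximal class, and take $G_1=V$. Let $d_i$ be the degree of $\omega$ modulo $\pi^iV$. Then $r_1=d_1$, and \textup{(\ref{imai})} holds for $2\leq j\leq n$.
\end{coro}

\begin{proof}
The submodules of $V$ are the $G_j=\pi^{j-1}V$. So $V^\ell\supset G_j$ if and only if $V^\ell\not\subset\pi^jV$. By (A1), all powers of $\pi$ may be allowed in (\ref{formula}). For $1\leq i\leq j\leq n$, we have $\pi^{j-i}\spn{w_e}\not\subset\pi^jV$ if and only if $\spn{w_e}\not\subset\pi^iV$. Hence
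\[
\psi(r_j)=\max_{1\leq i\leq j}\bigl(\psi(d_i)+(j-i)m\bigr).
\]
For $j\geq2$, the left side is $pr_j-(p-1)m$. On the right, the terms with $i\geq2$ and $d_i<m$ are smaller than the term with $i=1$. Expanding $\psi$ gives (\ref{imai}).
\end{proof}

\section{Groups of Maximal Nilpotency Class}\label{sd}

Let $\zeta$ be a primitive $p$-th root of unity. For $n\geq2$, put
\[
V=\Z_p[\zeta]/(\zeta-1)^n,\qquad\cG_n=V\rtimes\Z/p,
\]
where a generator $\sigma$ of $\Z/p$ acts by $\zeta$. This group has maximal class and order $p^{n+1}$, and it equals $G(n,\F_p)$ for $n<p$. We take $G_1=V$ for $G=\cG_n$. For the other groups below, $G_1$ is the centralizer of $G_2/G_4$.

Given $(m;r_1,\dots,r_n)$, let $\cL_j$ be the list
\[
r_j,\quad r_{j-1}+m,\quad\dots,\quad r_{j-p+1}+(p-1)m,\quad pr_{j-p+1},
\]
from which the entries with an index less than $1$ are omitted.

\begin{theo}\label{maxclass}
Let $G=\cG_n$ with $n\geq2$, or let $G$ be any group of maximal class of order $p^{n+1}\geq p^{8p-10}$. A sequence $(m;r_1,\dots,r_n)$ of positive real numbers is the type of a $G$-extension of $K$ if and only if it satisfies the following conditions.
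\begin{enumerate}[(i)]
\item The numbers $m$ and $r_1$ are integers prime to $p$. For $2\leq j\leq n$, we have $\psi(r_j)\geq\psi(r_{j-1})+m$, with equality if and only if $r_j\notin\Z$.
\item For $1\leq j\leq n$, if the largest number in $\cL_j$ lies in $p\Z$, then it occurs at least twice in $\cL_j$.
\item If $r_1=m$ and $n\geq p$, then $r_j\geq jm$ for some $2\leq j\leq p$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof for $G=\cG_n$]
Every element outside $V$ has order $p$. So for any choice of $\sigma$ we have $z=0$, and $\pi^{p-1}/(p-1)!\equiv p\bmod\pi^p$ on $V$. A filtration of $V$ is given by the integers $\psi(r_1)\leq\dots\leq\psi(r_n)$. We translate the conditions of Theorem \ref{main}(b).

Condition (A1) is (i) without the requirement $p\nmid r_1$, and that requirement is (ii) for $j=1$. Assume (A1), so that $r_2>m$. Let $a\geq1$ be an integer, $0\leq h<p$ and $j\leq n$. Then
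\begin{align*}
\pi^hV_{a-hm}\supset\pi^{j-1}V&\iff h<j\ \text{ and }\ hm<a\leq r_{j-h}+hm,\\
pV_a\supset\pi^{j-1}V&\iff j\geq p\ \text{ and }\ a\leq r_{j-p+1}.
\end{align*}
If $h<j$ and $a\leq hm$, then the largest $h'$ with $h'm<a$ satisfies $a<r_{j-h'}+h'm$, since $r_2>m$. So the proviso $hm<a$ has no effect in what follows.

The submodules of $V$ form a chain. Also, (A2) and (A3) need only be checked when $\psi^{-1}(\ell)$, respectively $f$, is one of $r_1,\dots,r_n$. Hence (A2) says that the entry $pr_{j-p+1}$ never exceeds all the other entries of $\cL_j$. Given (A2), condition (A3) says the same for each entry $r_{j-h}+hm$ which lies in $p\Z$.

Only $r_1$ can be at most $m$, so (A4) is automatic for $\cC\neq\{m\}$. For $\cC=\{m\}$ we have $P=Q$, and (A4) says that $Z_m=\F_p\sigma$. This means $\pi^{p-1}V_m\subset\pi^{p-1}V_m^++\sum_{h<p-1}\pi^hV_{(p-h)m}$, which is (iii).

It remains to deduce (A2) from (i)--(iii). For $j+p-1\leq n$, we must find $0\leq h<p$ with
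\begin{equation}\label{last}
pr_j\leq r_{j+p-1-h}+hm.
\end{equation}
We use induction on $j$. If $r_j\in\Z$, this follows from (ii). Otherwise $j\geq2$ and $pr_j=\psi(r_{j-1})+pm$. If $r_{j-1}>m$, then $pr_j=pr_{j-1}+m$. In this case (\ref{last}) for $j-1$ can only hold with $h\leq p-2$, and we add $m$ to it.

If $r_{j-1}\leq m$, then $j=2$, and it suffices to find $2\leq j'\leq p$ with $r_{j'}\geq r_1+(j'-1)m$. For $r_1=m$ this is (iii). For $r_1<m$, choose $1\leq i<p$ with $p\mid r_1+im$. Then apply (ii) to $\cL_{i+1}$, noting that $pr_1<r_1+(p-1)m$.
\end{proof}

Now let $G$ have maximal class and order $p^{n+1}\geq p^{8p-10}$. If $p=2$, then $G_1$ is cyclic. If $p$ is odd, there is an integer $l$ with $2l\geq n-2p+5$ such that $[G_i,G_j]\subset G_{i+j+l}$ for all $i,j\geq1$. This bound for the degree of commutativity is due to Blackburn \cite{Bl} for $p\leq5$ and to Fern\'andez-Alcober \cite{FA} for $p\geq7$. Therefore
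\begin{equation}\label{hyp}
n\geq2p+1,\qquad[G_1,G_j]\subset G_{j+3p-2}\ \text{ for }j\geq1,\qquad G_1\text{ is abelian if }p=2.
\end{equation}
We use only these properties, which $\cG_n$ shares. Put $d=2p-1$. Recall that $V=\Lambda/(N,\pi^n)$, where $N=\sum_{i<p}(1+T)^i$.

\begin{lemm}\label{iota}
Let $s\in G-G_1$. Then $s^p\in G_n$, and the normal subgroups of $G$ contained in $G_1$ are the $G_j$. There is a bijection $\iota:G_1\to V$ which maps $G_j$ onto $\pi^{j-1}V$ and induces isomorphisms of $\Lambda$-modules
\[
G_j/G_{j+d}\simeq\pi^{j-1}V/\pi^{j-1+d}V\qquad(j\geq1),
\]
where $1+T$ acts on the left by conjugation by $s$.
\end{lemm}

\begin{proof}
The group $G_1$ centralizes $G_j/G_{j+2}$. So commutation with $s$ induces a bijection $G_j/G_{j+1}\to G_{j+1}/G_{j+2}$ for $j<n$. This gives the first two assertions. Choose $s_1\in G_1-G_2$ and put $s_{j+1}=ss_js^{-1}s_j^{-1}$. Define
\[
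\iota(s_1^{a_1}\cdots s_n^{a_n})=\sum a_jT^{j-1}\qquad(0\leq a_j<p).
\]
Since $d+1\leq3p-2$, the group $G_1$ centralizes $G_j/G_{j+d+1}$. This quotient is therefore a $\Lambda$-module generated by $s_j$. We claim that $N$ kills $G_j/G_{j+d}$. For $j\geq2$, this follows from $s_j=Ts_{j-1}$ and $NT=0$. For $j=1$, it follows from $Ns_1=(s_1s)^ps^{-p}\in G_n$. Comparing orders, we obtain an isomorphism $G_j/G_{j+d}\to\pi^{j-1}V/\pi^{j-1+d}V$ with $s_j\mapsto T^{j-1}$. It sends $s_i$ to $T^{i-1}$ for all $i\geq j$, so it is induced by $\iota$.
\end{proof}

Fix $L/K$ of degree $p$ with jump $m$. Put $\Delta=\Gamma_L$ and $A=A_L$, and choose $\tau\in\Gamma^m-\Delta$. Let $1+T$ act on $A$ by conjugation by $\tau$. For each $e\geq1$ prime to $p$, choose a set $X_e\subset\Delta^{\psi(e)}$ converging to $1$ which lifts a topological $\F_p$-basis of $A^{\psi(e)}/A^{\psi(e)+1}$.

The norm induces a surjection $U_L^{\psi(e)}/U_L^{\psi(e)+1}\to U_K^e/U_K^{e+1}$. Its kernel is trivial for $e\neq m$ and has order $p$ for $e=m$ \cite[V, \S3]{Se2}. So $X_e$, together with $\tau$ if $e=m$, gives a basis of $A_K^e/A_K^{e+1}$. These groups, for $p\nmid e$, are the graded pieces of $A_K/pA_K$. Put $X=\bigcup X_e$. Since $\Gamma$ is a free pro-$p$ group, $\{\tau\}\cup X$ is a free basis of it \cite[I.4.2, II.2.2]{Se3}.

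\begin{prop}\label{transfer}
Let $\rho:\Gamma\to G$ be a continuous surjection with $\rho(\Delta)=G_1$, and choose $\iota$ for $s=\rho(\tau)$. Define $\rho':\Gamma\to\cG_n$ by $\rho'(\tau)=\sigma$ and $\rho'(\gamma)=\iota\rho(\gamma)$ for $\gamma\in X$. Then $\rho'(\Delta^u)=\iota\rho(\Delta^u)$ for all real $u>0$.
\end{prop}

\begin{proof}
Put $V^u=\iota\rho(\Delta^u)$. It is a submodule of $V$, equal to $V$ for $u\leq1$. We first prove
\begin{gather}
\iota\rho(\Delta^u\cap[\Delta,\Delta])\subset\pi^dV^u,\label{t1}\\
pV^u\subset V^{pu},\qquad\pi V^u\subset V^{u+m}.\label{t2}
\end{gather}
If (\ref{t1}) holds for $u$, then by Lemma \ref{iota}, $\iota\rho$ induces a surjective $\Lambda$-homomorphism
\[
\rho_u:A^u\to V^u/\pi^dV^u.
\]
We have $pA^u\subset A^{pu}$, $\pi A^u\subset A^{u+m}$ and $d\geq p$. So (\ref{t2}) for $u$ follows by Nakayama's lemma.

For $p=2$, (\ref{t1}) is trivial. For $p\geq3$, Lemma \ref{comm} and (\ref{hyp}) show that its left side lies in $\pi^{3p-2}V^{u/p}=\pi^dpV^{u/p}$. So (\ref{t1}) for $u$ follows from $pV^{u/p}\subset V^u$, which is clear for $u\leq1$. By induction on $a$, both statements hold for $u\leq p^a$, and hence for all $u$.

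The restriction of $\rho'$ to $\Delta$ gives a $\Lambda$-homomorphism $A\to V$. Put
\[
A_0^u=\{a\in A^u\mid\rho'(a)\equiv\rho_u(a)\bmod\pi^pV^u\}.
\]
These closed submodules decrease with $u$, and $A_0^u=A^u$ for large $u$. By (\ref{t2}), we have $p\pi^pV^u=\pi^dV^u\subset\pi^pV^{pu}$ and $\pi^dV^u\subset\pi^{p+1}V^u\subset\pi^pV^{u+m}$. Hence
\begin{equation}\label{t3}
pA_0^u\subset A_0^{pu},\qquad\pi A_0^u\subset A_0^{u+m}.
\end{equation}
By construction, the image of $X_e$ lies in $A_0^e$.

We now apply Theorem \ref{main} and its proof to the finite quotients of $\Gamma/[\Delta,\Delta]$, with the image of $\tau$ as $\sigma$, and pass to the limit. Lemma \ref{basic}, (A2) and (\ref{R}) give $\tau^p\in A^{pm}$ and
\begin{align}
A^u&=\sum_{0\leq j<p,\ \psi(e)+jm\geq u}\pi^jA^{\psi(e)},\label{t4}\\
A^{\psi(pe)}&\subset A^{\psi(pe)+1}+pA^{\psi(e)}+\sum_{0<im<pe}\pi^iA^{\psi(pe-im)}+\delta_{e,m}\Z_p\tau^p.\label{t5}
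\end{align}
We have $\rho'(\tau^p)=0$. Since $n\geq d+2$, we also have $\iota(s^p)\in\pi^{d+1}V\subset\pi^dV^m$. Hence $\rho_{pm}(\tau^p)\equiv\rho_m(\tau^p)\equiv0$ modulo $\pi^dV^m\subset\pi^pV^{pm}$. Thus $\tau^p\in A_0^{pm}$.

For an integer $\ell\geq1$, let $J^\ell\subset A^\ell$ be the sum of the $p^a\pi^jA^{\psi(e)}$ with $p^a(e+jm)\geq\ell$. Since $\psi(g)+jm\leq\psi(g+jm)\leq p(g+jm)$, equation (\ref{t4}) gives
\[
A^{\psi(e)+1}\subset J^{e+1},\qquad A^u\subset J^{\lceil u/p\rceil}.
\]
We claim that $A^{\psi(e)}\subset A_0^e+J^{e+1}$ for all $e\geq1$. For $p\nmid e$, this follows from the choice of $X_e$. For $p\mid e$, it follows by induction from (\ref{t5}), (\ref{t3}) and $\tau^p\in A_0^{pm}$. By (\ref{t3}), the claim gives $J^\ell\subset A_0^\ell+J^{\ell+1}$. Iterating, we get $J^\ell\subset A_0^\ell$.

Consequently $A^u\subset A_0^{u/p}$. So on $A^u$, the maps $\rho'$ and $\rho_u$ agree modulo $\pi^pV^{u/p}=\pi pV^{u/p}\subset\pi V^u$. By Nakayama's lemma, $\rho'(A^u)=V^u$.
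\end{proof}

\begin{proof}[End of the proof of Theorem \ref{maxclass}]
Let $G$ and $\tilde G$ be groups of maximal class of order $p^{n+1}$ which satisfy (\ref{hyp}). Let $\rho:\Gamma\to G$ be surjective, and let $L$ be the fixed field of $\rho^{-1}(G_1)$. Choose $\tau$, $X$ and $\iota$ as above. Choose also $\tilde s\in\tilde G-\tilde G_1$ and a corresponding bijection $\tilde\iota$.

Define $\tilde\rho:\Gamma\to\tilde G$ by $\tilde\rho(\tau)=\tilde s$ and $\tilde\rho(\gamma)=\tilde\iota^{-1}\iota\rho(\gamma)$ for $\gamma\in X$. Some $\rho(\gamma)$ lies outside $G_2$, so $\tilde\rho$ is surjective, and $\tilde\rho(\Delta)=\tilde G_1$. The maps $\rho$ and $\tilde\rho$ give the same $\rho'$. By Proposition \ref{transfer}, they have the same type. By symmetry, the same types occur for $G$ and for $\tilde G$. We conclude by taking $\tilde G=\cG_n$.
\end{proof}

\begin{exam}
\begin{enumerate}
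\item Let $G=G(n,\F_p)$ and suppose $z=0$, which is automatic for $n<p$. Since $pV=0$, the series $\theta$ acts as $\sum_{i<p}\binom{x^m}{i}T^i$, and (\ref{omega}) becomes $\omega\,dx/x=\theta^{-1}db$. Thus (\ref{def}) is the defining equation of \cite{Im1} with $a=x^m$, the components of $\omega\,dx/x$ are the forms of \cite{Im1}, and Corollary \ref{cor} is the formula proved there.

\item Let $p=2$. Conditions (i)--(iii) say that $m$ and $r_1$ are odd, and that for $j\geq2$ the number $r_j$ is either $\max(2r_{j-1},\,r_{j-1}+m)$ or a larger odd integer. This describes the jumps for all dihedral $2$-groups, and for the semidihedral and quaternion groups of order at least $64$.

\item Let $p$ be odd and $G=G(p,\F_p)$, which has maximal class and order $p^{p+1}$. Take $m=1$, $z=0$ and $b=x^e$, where $e>1$ is prime to $p$. By Lemma \ref{ab}, this defines an adapted $G$-extension. We have $d_i=e+i-1$, so $r_j=e+j-1$ by Corollary \ref{cor}. The largest entry of $\cL_p$ is $pe$, and it occurs only once. So this type does not occur for $\cG_p$, and Theorem \ref{maxclass} does not extend to all groups of maximal class of order $p^{p+1}$.
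\end{enumerate}
\end{exam}

\end{document}
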